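# Symmetry of ground states for general Fourier multipliers: the sharp range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bugiera, Lenzmann and Sok proved that ground states of $m(D)Q=|Q|^{p-2}Q$ on $\mathbb R^n$ satisfy $Q(-x)=\overline{Q(x)}$ up to phase and translation. They assume that $p$ is an even integer, that $m$ is a smooth elliptic symbol, and that $Q$ decays exponentially. We remove the decay, smoothness and ellipticity assumptions. For each fixed elliptic operator we extend the symmetry to open intervals of real exponents. For operators of order greater than $n+2$ we prove uniqueness for all large real $p$. Finally, for every $n$ and every $p>2$ that is not an even integer, we construct a real elliptic differential operator whose ground states have no Euclidean symmetry at all.

## 1. Introduction

### Setting

The Fourier transform is unitary, and inner products are linear in the first argument. We write
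$$\langle\xi\rangle=(1+|\xi|^2)^{1/2},\qquad f_p(z)=|z|^{p-2}z,\qquad Ju(x)=\overline{u(-x)}.$$
Thus $\widehat{Ju}=\overline{\hat u}$.

Let $m:\mathbb R^n\to(0,\infty)$ be measurable and $2<p<\infty$. Call $(m,p)$ *admissible* if
$$\|u\|_p^2\le S\|u\|_m^2,\qquad \|u\|_m^2:=\int m|\hat u|^2\,d\xi,\tag{1}$$
whenever $\hat u$ is bounded with compact support. We take $S$ to be the best constant.

Changing the phase of $\hat u$ in (1) gives $\int|\hat u\varphi|\le S^{1/2}\|u\|_m\|\hat\varphi\|_{p'}$ for Schwartz $\varphi$. Hence all elements of $L^2(m\,d\xi)$ are tempered distributions, and (1) extends by density to $H_m=\mathcal F^{-1}L^2(m\,d\xi)$.

A *ground state* is an optimizer $Q\in H_m\setminus\{0\}$ of (1), scaled to solve $m(D)Q=f_p(Q)$. Thus
$$\langle Q,v\rangle_m=\int f_p(Q)\bar v\quad(v\in H_m),\qquad \|Q\|_m^2=\|Q\|_p^p=S^{-p/(p-2)}.\tag{2}$$
This is the definition of [BLS], with $m(D)=P(D)+\lambda$ and $p=2\sigma+2$.

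Put $p_*(s)=2n/(n-2s)$ if $0<s<n/2$, and $p_*(s)=\infty$ if $s\ge n/2$. Under the ellipticity condition
$$m(\xi)\ge c\langle\xi\rangle^{2s},\qquad c>0,\tag{E}$$
ground states exist for $2<p<p_*(s)$; see Lemma 2.

### Previous results

The main theorem of [BLS] (Theorem 2 there) assumes that $m\in S^{2s}_{1,0}$ satisfies (E), that $p<p_*(s)$ is an even integer, and that $e^{a|x|}Q\in L^2$ for some $a>0$. It concludes that $\hat Q\ge0$ up to phase and translation, and hence $Q=JQ$.

For even $p$, decay is known to be unnecessary for continuous elliptic symbols in these cases:

- Lenzmann and Sok [LS] treat radial, strictly increasing symbols, and obtain radial symmetry.
- Bugiera, Lenzmann, Schikorra and Sok [BLSS] treat $s\ge1/2$ when $n=1$, or when the symbol is cylindrically symmetric and strictly increasing in the transverse variable.

For other $p$, the symmetry results I know concern special operators: those with a maximum principle [BN, FLSi], and small perturbations of $1-\Delta$ [CHS]. Radial symmetry for $\Delta^2+1$ with $p\notin2\mathbb N$ is listed as open in [KM].

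Radial and block-radial symmetry can fail for mixed-dispersion operators [LW, MO]; see also [KR]. Those results do not break the symmetry $J$. Solutions without any symmetry are constructed in [AMPW], but they are not ground states.

### New results

**Theorem A (even exponents, arbitrary symbols).** *Let $p\ge4$ be an even integer and let $(m,p)$ be admissible. After a phase change and a translation, every ground state satisfies $\hat Q>0$ a.e., and hence $Q=JQ$. If $m$ is even, this $Q$ is real and even.*

No regularity, ellipticity, spectral gap, subcriticality or decay is assumed. If $\hat Q\in L^1$, then $Q$ is positive definite. For the symbols of [BLS] this integrability follows from [BLS, Proposition 2.1], so their theorem holds in full without its decay hypothesis.

**Theorem B (real exponents, fixed symbol).** *Let $m$ satisfy (E).*

1. *For each even integer $p_0\in(2,p_*(s))$ there is $\delta>0$ such that, for $|p-p_0|<\delta$, every ground state satisfies $Q=JQ$ after a phase change and a translation. If $m$ is even, $Q$ can be taken real and even. If $m$ is continuous, radial, strictly increasing in $|\xi|$ and $O(\langle\xi\rangle^{2s})$, then $Q$ can be taken radial.*
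2. *If $2s>n+2$, then for all sufficiently large real $p$ the ground state is unique up to phase and translation. It can be normalized so that $Q=JQ$ and $Q\circ R=Q$ for every $R\in O(n)$ with $m\circ R=m$.*

In particular, the ground states of $\Delta^2+1$ are radial for all $p$ near any subcritical even integer.

**Theorem C (total loss of symmetry).** *Let $n\ge1$, $s>0$ and $2<p<p_*(s)$, with $p\notin2\mathbb N$. Put $s_0=2(n+1)(n+5)$. There is a positive, even, elliptic polynomial $P$ of degree $2s_0$ such that every ground state $Q$ for*
$$m(\xi)=\langle\xi\rangle^{2(s-s_0)}P(\xi)$$
*has the following property. If $\gamma$ is an isometry of $\mathbb R^n$ and $Q\circ\gamma$ is a constant multiple of $Q$ or of $\bar Q$, then $\gamma$ is the identity. If $2s>n$, these ground states decay exponentially.*

These symbols belong to the class of [BLS]. For integers $s\ge s_0$ they define differential operators with real constant coefficients.

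**Corollary.** *Fix $n\ge1$, $s>0$ and $2<p<p_*(s)$. The symmetry $Q=JQ$, up to phase and translation, holds for the ground states of all real symbols $m\in S^{2s}_{1,0}$ satisfying (E) if and only if $p$ is an even integer.*

Theorem C also shows that the ranges in Theorem B must depend on $m$. We do not determine the full set of symmetric exponents for an individual operator such as $\Delta^2+1$.

Theorem A starts from the Fourier modulus argument of [LS, BLS]. In [BLS, BLSS] the set $\{\hat Q\ne0\}$ is studied through its Minkowski sums. The conjugates in $f_p(Q)$ actually produce differences as well as sums, and this makes the proof short. Most of the work is in Theorems B and C.

## 2. Two lemmas

The first lemma adapts an argument of Frank, Lieb and Sabin [FLSa].

**Lemma 1.** *Let $\mathcal H$ be a real or complex Hilbert space of functions with $\|f\|_p^2\le S\|f\|_{\mathcal H}^2$, where $2<p<\infty$. For $F=(F_1,\dots,F_l)\in\mathcal H^l$,*
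$$\||F|\|_p^2\le S\sum_j\|F_j\|_{\mathcal H}^2.$$
*Equality forces $F=\phi v$ for a scalar function $\phi$ and a constant vector $v$. In particular, if a complex $\mathcal H$ and its norm are invariant under conjugation, every optimizer is real up to a constant phase.*

*Proof.* The inequality follows from the triangle inequality in $L^{p/2}$. By strict convexity, equality forces $|F_1|^2=c|F|^2$ a.e. Both sides are invariant under orthonormal changes of basis. So $|\langle F,e\rangle|^2=c(e)|F|^2$ off a single null set, for all $e$ in a countable dense set of unit vectors.

Fix $x_0$ outside this null set with $F(x_0)\ne0$, and let $e$ approach vectors orthogonal to $F(x_0)$. Then $c(e)\to0$, so $F(x)$ is parallel to $F(x_0)$ a.e.

For the last assertion, apply the real case to $F=(\operatorname{Re}u,\operatorname{Im}u)$. The parallelogram law gives $\|u\|_{\mathcal H}^2=\|\operatorname{Re}u\|_{\mathcal H}^2+\|\operatorname{Im}u\|_{\mathcal H}^2$. ∎

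We use the standard nonvanishing lemma of Lieb and Lions; see [BFV] for general $s$.

**(NV)** *Let $2<p<p_*(s)$. A bounded sequence in $H^s(\mathbb R^n)$ that does not tend to $0$ in $L^p$ has a subsequence which, after translations, has a nonzero weak limit.*

**Lemma 2.** *Assume (E) and $2<p<p_*(s)$. Ground states exist. If $Q_j$ are ground states for exponents $p_j\to p$, then after translations a subsequence converges in $H_m$ to a ground state for $p$.*

*Proof.* Suppose $\|u_j\|_m=1$ and $\|u_j\|_p^2\to S$. By (NV) and Rellich's theorem we may assume $u_j\to u\ne0$ weakly in $H_m$ and a.e. Put $\theta=\|u\|_m^2\in(0,1]$. The Brezis–Lieb lemma gives $\|u_j\|_p^p=\|u\|_p^p+\|u_j-u\|_p^p+o(1)$. Hence $1\le\theta^{p/2}+(1-\theta)^{p/2}$. So $\theta=1$ and the convergence is strong.

Fix $r\in(p,p_*(s))$. For $q$ near $p$ we have $|t^q\log t|\le C(t^2+t^r)$. Thus $q\mapsto\int|u|^q$ is Lipschitz near $p$, uniformly on the unit ball of $H_m$. It follows that the best constants converge and that $Q_j/\|Q_j\|_m$ is a maximizing sequence for $p$. Now use (2). ∎

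## 3. Even exponents

Let $p=2k\ge4$. Put $\epsilon_j=1$ for $j\le k$ and $\epsilon_j=-1$ for $j>k$, and set
$$\Sigma=\Big\{(\xi_1,\dots,\xi_{2k}):\sum_j\epsilon_j\xi_j=0\Big\}.$$
For a suitable multiple $d\varsigma$ of Lebesgue measure on $\Sigma$,
$$\int u_1\cdots u_k\,\overline{u_{k+1}\cdots u_{2k}}\,dx=\int_\Sigma\prod_{j\le k}\hat u_j(\xi_j)\prod_{j>k}\overline{\hat u_j(\xi_j)}\,d\varsigma.\tag{3}$$
This is clear when the $\hat u_j$ are bounded with compact support. By (1) it extends to all $u_j\in H_m$, with absolute convergence: truncate, use monotone convergence for the $|\hat u_j|$, and then use dominated convergence.

**Lemma 3.** *Let $\psi$ be measurable on $\mathbb R^n$, with values in $\mathbb R$ or $\mathbb R/2\pi\mathbb Z$. If $\sum_j\epsilon_j\psi(\xi_j)=0$ a.e. on $\Sigma$, then $\psi(\xi)=\alpha+\beta\cdot\xi$ a.e.*

*Proof.* Write $\xi_1=\xi+h$ and $\xi_{k+1}=\xi$. The constraint on the remaining variables involves $h$ but not $\xi$. By Fubini's theorem, for a.e. $h$ the function $\psi(\cdot+h)-\psi$ equals a constant $c(h)$ a.e.

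Translation is continuous for local convergence in measure. So this holds for every $h$, and $c$ is continuous. Since $c$ is additive, $c(h)=\beta\cdot h$. Then $\psi-\beta\cdot\xi$ is translation invariant, hence constant. ∎

**Proof of Theorem A.** Let $a=|\hat Q|$ and $Q^\bullet=\mathcal F^{-1}a$. Then $\|Q^\bullet\|_m=\|Q\|_m$, and $\|Q\|_p\le\|Q^\bullet\|_p$ by (3). So equality holds and $Q^\bullet$ is a ground state. By (2) and (3),
$$ma=c\,a*\rho^{*(k-1)}\quad\text{a.e.},\qquad \rho(h)=\int a(\xi+h)a(\xi)\,d\xi,\tag{4}$$
with $c>0$.

Choose a nonzero, bounded, compactly supported $a_0$ with $0\le a_0\le a$. Its autocorrelation is continuous, positive at $0$, and at most $\rho$. Hence $\rho^{*(k-1)}>0$ on some ball $B_r(0)$.

By (4), $a>0$ a.e. on the open $r$-neighbourhood of the essential support of $a$. That support therefore contains its own $r$-neighbourhood, so it is $\mathbb R^n$. Thus $a>0$ a.e.

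Write $\hat Q=e^{i\psi}a$. Equality of the $L^p$ norms in (3) gives $\sum_j\epsilon_j\psi(\xi_j)=0$ modulo $2\pi$, a.e. on $\Sigma$. By Lemma 3, $\psi$ is affine, so it is removed by a phase change and a translation.

If $m$ is even, $Q$ is real up to a phase by Lemma 1. Then $a$ is even, so $Q^\bullet$ is real and even. ∎

We also need a second-order form of this rigidity. Define
$$\mathcal L_Q(w)=\frac{d^2}{dt^2}\Big|_{t=0}\Big(\tfrac12\|Q+tw\|_m^2-\tfrac1p\|Q+tw\|_p^p\Big)=\|w\|_m^2-\operatorname{Re}\int (Df_p(Q)w)\,\bar w,$$
where $Df_p$ is the real differential.

**Proposition 4.** *In Theorem A, let $\hat Q=a>0$. Let $w\in H_m$ have $\hat w=i\psi a$ with $\psi$ real. Then*
$$\mathcal L_Q(w)=\frac1p\int_\Sigma\Big(\sum_j\epsilon_j\psi(\xi_j)\Big)^2d\mu,\qquad d\mu=\prod_j a(\xi_j)\,d\varsigma.$$
*In particular, $\mathcal L_Q(w)=0$ only if $\psi$ is affine.*

*Proof.* By (2) and (3), every marginal of $\mu$ is $ma^2\,d\xi$. So $\int\psi(\xi_j)^2d\mu=\|w\|_m^2$ for each $j$. Also
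$$\|Q+tw\|_p^p=\int\prod_j\big(1+it\epsilon_j\psi(\xi_j)\big)\,d\mu.$$
The second derivative at $0$ is $p\|w\|_m^2-\int(\sum_j\epsilon_j\psi(\xi_j))^2d\mu$. This proves the formula, and Lemma 3 gives the last assertion. ∎

## 4. Proof of Theorem B(1)

We combine compactness with nondegeneracy, a standard scheme used for instance in [CHS]. It suffices to show that any sequence of ground states $Q_j$, with exponents $p_j\to p:=p_0$, has a subsequence with the stated symmetries. By Lemma 2 and Theorem A, we may assume $Q_j\to Q$ in $H_m$ with $\hat Q=a>0$.

**Step 1: linearization.** Suppose that $\tilde Q_j\ne Q_j$ are also ground states for $p_j$ and that $\tilde Q_j\to Q$. We claim that along a subsequence
$$w_j:=\frac{Q_j-\tilde Q_j}{\|Q_j-\tilde Q_j\|_m}\rightharpoonup w\ne0,\qquad \mathcal L_Q(w)=0.\tag{5}$$

Subtracting the equations gives
$$\langle w_j,v\rangle_m=\int(V_jw_j)\bar v,\qquad V_j=\int_0^1Df_{p_j}\big(tQ_j+(1-t)\tilde Q_j\big)\,dt.$$
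Fix $r\in(p,p_*(s))$ and put $U_j=|Q_j|+|\tilde Q_j|$. For large $j$ we have $|V_j|^{p/(p-2)}\le C(U_j^2+U_j^r)$, and the right side converges in $L^1$. Along a subsequence, dominated convergence gives $V_j\to V:=Df_p(Q)$ in $L^{p/(p-2)}$.

We may assume $w_j\rightharpoonup w$ in $H_m$. Then $w_j$ is bounded in $L^p$ and converges in $L^p_{\rm loc}$. Taking $v=w_j$ and then $v=w$ gives
$$1=\operatorname{Re}\int(Vw)\bar w=\|w\|_m^2.$$
This proves (5).

**Step 2: conjugation symmetry.** Maximize
$$(\alpha,y)\longmapsto\operatorname{Re}\int_{|\xi|<1}e^{i(\alpha+y\cdot\xi)}\hat Q_j\,a\,d\xi$$
over $|(\alpha,y)|\le1$. These functions converge uniformly to $\int_{|\xi|<1}\cos(\alpha+y\cdot\xi)a^2$, whose only maximum point in this ball is $0$. So the maximum points tend to $0$, and are interior for large $j$.

After the corresponding phase changes and translations we still have $Q_j\to Q$, and
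$$\int_{|\xi|<1}\ell\,a\operatorname{Im}\hat Q_j\,d\xi=0\quad\text{for every real affine function }\ell.\tag{6}$$
Suppose $Q_j\ne JQ_j$ infinitely often, and apply (5) with $\tilde Q_j=JQ_j$. Then $\hat w=i\psi a$ with $\psi$ real, and $\psi$ is affine by Proposition 4. Taking $\ell=\psi$ in (6), dividing by $\|Q_j-JQ_j\|_m$ and passing to the limit gives $\int_{|\xi|<1}\psi^2a^2=0$. So $w=0$, a contradiction.

Thus $Q_j=JQ_j$ for large $j$. If $m$ is even, Lemma 1 gives $Q_j(-x)=\overline{Q_j(x)}=c_jQ_j(x)$. Then $c_j=\pm1$, and $c_j=1$ for large $j$ because $Q$ is real. So $Q_j$ is real and even.

**Step 3: radial symmetry.** Under the last hypothesis of B(1), the ground state theorem of [LS] says that, for even $p$, the function $a=|\hat Q|$ is radial and nonincreasing.

Convolution preserves the class of nonnegative radial nonincreasing functions, and also that of strictly decreasing ones, wherever it is finite. To see this, let $|\xi|<|\xi'|$. Let $\eta\mapsto\eta'$ be the reflection exchanging $\xi$ and $\xi'$, and let $\mathbb H$ be the half-space on the side of $\xi$. Then
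$$g*h(\xi)-g*h(\xi')=\int_{\mathbb H}\big(g(\xi-\eta)-g(\xi'-\eta)\big)\big(h(\eta)-h(\eta')\big)\,d\eta.$$
By (4), $a=c\,a^{*(p-1)}/m$, so $a$ is strictly decreasing. Hence $W=a^{*(p-2)}$, which is finite a.e. by (4), is strictly decreasing too.

Suppose infinitely many $Q_j$ are not radial. Reflections generate $O(n)$, and $Q$ is radial. So after rotating $Q_j$ we may assume $Q_j\ne Q_j\circ R$, where $R$ changes the sign of $x_1$. Then (5) gives a real, even $w\ne0$ with $w\circ R=-w$ and $q(w)=0$, where
$$q(v)=\|v\|_m^2-(p-1)\int Q^{p-2}|v|^2.$$
Since $Q$ optimizes (1), $\mathcal L_Q\ge0$ on the orthogonal complement of $Q$ in $H_m$. Taking real and imaginary parts, we get $q(v)\ge0$ whenever $v\circ R=-v$. For such $v$, (3) gives
$$q(v)=\|v\|_m^2-c\iint_{\xi_1,\eta_1>0}\big(W(\xi-\eta)-W(\xi-R\eta)\big)\hat v(\xi)\overline{\hat v(\eta)}\,d\xi\,d\eta.$$
The kernel is positive a.e. Comparing $w$ with $\hat v=\operatorname{sgn}(\xi_1)|\hat w|$ shows that $\hat w$ has constant phase on $\{\xi_1>0\}$. But $-R$ preserves this half-space, and $\hat w(-R\xi)=-\hat w(\xi)$. So $w=0$, a contradiction. ∎

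## 5. Proof of Theorem B(2)

Fix $0<\lambda<\min(1,s-1-n/2)$, so that $H_m$ embeds in $L^2\cap C_b^{1,\lambda}$. Multiply $m$ by a constant so that
$$G(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}m(\xi)^{-1}d\xi$$
has $G(0)=1$. Then $u(x)=\langle u,G(\cdot-x)\rangle_m$ and $\|G\|_m=1$.

The function $G$ is the characteristic function of a positive probability density with finite second moments. So its derivatives up to order two are continuous and vanish at infinity. Also $|G(x)|<1$ for $x\ne0$, and $\log|G|$ has negative definite Hessian at $0$.

Call an optimizer $u$ *normalized* if $\|u\|_m=1$ and $u(0)=\max|u|$. Every optimizer can be normalized by a translation and a scalar factor. If $u$ is normalized, so are $Ju$ and $u\circ R$ for $R$ as in the theorem. It therefore suffices to show that the normalized optimizer is unique for large $p$. Constants below do not depend on $p$ or $u$.

**Step 1: concentration.** Put $I=S^{p/2}=\int|u|^p$. We have
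$$cp^{-n/2}\le\int|G|^p\le I\le Cu(0)^{p-2},\qquad u(0)\le1.$$
So $u(0)\to1$ as $p\to\infty$, and $\|u-G\|_m^2=2-2u(0)\to0$. In particular $u\to G$ uniformly. For each fixed $\rho>0$ and large $p$,
$$I^{-1}|u|^{p-2}\le C_\rho e^{-c_\rho p}\quad\text{outside }B_\rho.\tag{7}$$

The Euler–Lagrange equation $\langle u,v\rangle_m=I^{-1}\int f_p(u)\bar v$ gives $u=G*(f_p(u)/I)$. Near the origin, $f_p(u)=|u|^p/\bar u$ with $u$ close to $1$. Together with (7) and $\|u\|_2\le C$, this shows that $f_p(u)/I$ is an approximate identity. Hence $u\to G$ in $C^2$.

Fix $\rho$ so small that, for large $p$, on $B_\rho$ we have $|u|\ge1/2$ and the Hessian of $\log|u|$ lies between $-C$ and $-c$. Since $0$ is a critical point of $|u|$,
$$u(0)e^{-C|x|^2}\le|u(x)|\le u(0)e^{-c|x|^2}\quad\text{on }B_\rho.$$
With (7) this gives $I\asymp u(0)^pp^{-n/2}$. Consequently
$$I^{-1}|u|^{p-2}\le Cp^{n/2}e^{-cp|x|^2}\ \text{ on }B_\rho,\qquad I^{-1}|u|^{p-1}\ge cp^{n/2}\ \text{ on }B_{p^{-1/2}}.\tag{8}$$

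**Step 2: uniqueness.** Let $u,\tilde u$ be normalized optimizers. Put $D=\|u-\tilde u\|_m$ and
$$\kappa=|u|-|\tilde u|=\frac{\operatorname{Re}\big((u-\tilde u)\overline{(u+\tilde u)}\big)}{|u|+|\tilde u|}.$$
Then $\|\kappa\|_{C^{1,\lambda}(B_\rho)}\le CD$, $\nabla\kappa(0)=0$ and $(u-\tilde u)(0)=\kappa(0)$. So on $B_\rho$,
$$|\kappa(x)-\kappa(0)|\le CD|x|^{1+\lambda},\qquad |u-\tilde u|(x)\le|\kappa(0)|+CD|x|.\tag{9}$$
Since $\int|u|^p=\int|\tilde u|^p$, we have $\int Z\kappa=0$, where
$$Z=I^{-1}\int_0^1\big(t|u|+(1-t)|\tilde u|\big)^{p-1}dt.$$
By (8), $\int_{B_\rho}Z\ge c$. By (7) and Cauchy–Schwarz, $\int_{B_\rho^c}Z|\kappa|\le Ce^{-cp}D$. Hence (8) and (9) give
$$|\kappa(0)|\le CDp^{-(1+\lambda)/2}.\tag{10}$$

For $z,\tilde z\in\mathbb C$ with moduli $r,\tilde r$, and $p\ge3$,
$$\begin{aligned}\operatorname{Re}\big((f_p(z)-f_p(\tilde z))\overline{(z-\tilde z)}\big)&=\tfrac12(r^{p-2}+\tilde r^{p-2})|z-\tilde z|^2+\tfrac12(r^{p-2}-\tilde r^{p-2})(r^2-\tilde r^2)\\&\le\max(r,\tilde r)^{p-2}\big(|z-\tilde z|^2+p(r-\tilde r)^2\big).\end{aligned}$$
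Subtract the two Euler–Lagrange equations and test with $u-\tilde u$. By (7)–(10),
$$D^2\le CD^2\big(p^{-1}+p^{-\lambda}+pe^{-cp}\big).$$
Thus $D=0$ for large $p$. ∎

## 6. A finite-dimensional problem with no symmetric maximizer

From now on $\nu=p/2>1$ is not an integer. Negative binomial coefficients $\binom\nu l$ are the classical source of counterexamples to the majorant property [Bo]. A negative Fourier coefficient is still real, however, and does not break $J$. We will arrange three competing resonances that force a nonreal phase.

Let $\mathbb T$ be the unit circle and fix $d\ge5$. For an integer $N>\nu+1$, put
$$\mathbb K=\{z\in\mathbb T^d: z_1^N=z_2^{1-N}z_3^{-1}=z_4^{N-1}z_5^{-1}\}.$$
This is a torus with free coordinates $z_j$, $j\ne3,5$. All tori carry Haar probability measure, and $b\cdot z=\sum_{j=1}^db_jz_j$.

**Proposition 5.** *There are $N$ and $w_0,\dots,w_d>0$ such that every maximizer $(b_0,b)\in\mathbb C^{d+1}\setminus\{0\}$ of*
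$$\frac{\|b_0+b\cdot z\|_{L^p(\mathbb K)}^2}{\sum_{j=0}^dw_j|b_j|^2}\tag{11}$$
*has all $b_j\ne0$ and satisfies $b_0^{-2N}b_1^Nb_2^{N-1}b_3\notin\mathbb R$.*

*Proof.* **Step 1: the full torus.** We first prove a strict form of a special case of Weissler's inequality [W]:
$$\|b_0+b\cdot z\|_{L^p(\mathbb T^d)}^2<|b_0|^2+\nu|b|^2\qquad(b\ne0).\tag{12}$$
Let $\Phi(r)=\int_{\mathbb T}|1+rz|^p$. Since $\Delta|\zeta|^p=p^2|\zeta|^{p-2}$, Hölder's inequality gives, for $r>0$,
$$0<(r\Phi')'=p^2r\int_{\mathbb T}|1+rz|^{p-2}\le p^2r\,\Phi^{1-2/p}.$$
So $\Phi$ is strictly increasing, and $r\Phi'<\frac12p^2r^2\Phi^{1-2/p}$. Integrating gives $\Phi(r)^{2/p}<1+\nu r^2$. This proves (12) for $d=1$, the case $b_0=0$ being trivial.

The general case follows by adding one variable $z'$ at a time. If $X$ does not depend on $z'$, then
$$\|X+b'z'\|_p^2\le\big\||X|^2+\nu|b'|^2\big\|_{p/2}\le\|X\|_p^2+\nu|b'|^2,$$
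and the first inequality is strict if $b'\ne0$.

**Step 2: expansion near the constants.** Put
$$\mu_1=Ne_1,\qquad\mu_2=-(N-1)e_2-e_3,\qquad\mu_3=(N-1)e_4-e_5.$$
The characters of $\mathbb T^d$ that are trivial on $\mathbb K$ form the lattice
$$L=\Big\{\sum_il_i\mu_i: l\in\mathbb Z^3,\ \sum_il_i=0\Big\}.$$
The $\ell^1$ norm of $\sum l_i\mu_i$ is $N\sum|l_i|$. So the shortest nonzero elements of $L$ are the $\mu_i-\mu_j$, of length $2N$.

For $\sum|b_j|\le1/2$, the binomial series gives
$$\Psi(b):=\int_{\mathbb K}|1+b\cdot z|^p=\sum_{\substack{\alpha,\beta\in\mathbb N_0^d\\ \alpha-\beta\in L}}c_\alpha c_\beta\,b^\alpha\bar b^\beta,\qquad c_\alpha=\binom\nu{|\alpha|}\frac{|\alpha|!}{\alpha!}.\tag{13}$$
Put $t_j=|b_j|^2$ and $T=\sum t_j$. Terms with $\alpha\ne\beta$ have degree at least $2N\ge6$, and the numbers $\binom\nu l$ are bounded. So, uniformly in $N$,
$$\Psi(b)=1+\nu^2T+\tfrac14\nu^2(\nu-1)^2\Big(2T^2-\sum t_j^2\Big)+O(T^3).$$
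Consequently
$$\Psi(b)^{1/\nu}=1+\nu T-\mathcal B(t,t)+O(T^3),\tag{14}$$
where $\mathcal B$ is the positive definite symmetric bilinear form with
$$\mathcal B(t,t)=\tfrac14\nu(\nu-1)\Big(2T^2+(\nu-1)\sum t_j^2\Big).$$

By (14), inequality (12) holds with $\mathbb K$ in place of $\mathbb T^d$ when $0<|b|<\rho|b_0|$, where $\rho>0$ does not depend on $N$.

As $N\to\infty$, Haar measure on $\mathbb K$ converges weakly to Haar measure on $\mathbb T^d$, because nonzero elements of $L$ have length at least $2N$. By equicontinuity, the norms $\|b_0+b\cdot z\|_{L^p(\mathbb K)}$ converge uniformly on the unit sphere of $\mathbb C^{d+1}$. The subset $|b|\ge\rho|b_0|$ of that sphere is compact. So by (12) we can fix $N$ such that
$$\|b_0+b\cdot z\|_{L^p(\mathbb K)}^2<|b_0|^2+\nu|b|^2\qquad(b\ne0).\tag{15}$$

**Step 3: the phases.** Set
$$X_1=b_1^N,\qquad X_2=\bar b_2^{\,N-1}\bar b_3,\qquad X_3=b_4^{N-1}\bar b_5.$$
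Let $\Psi_0(t)$ be the sum of the terms $\alpha=\beta$ in (13). Then
$$\Psi(b)=\Psi_0(t)+\mathcal R(b)+O(|b|^{2N+1}),\qquad \mathcal R(b)=2\sum_{i<j}\gamma_{ij}\operatorname{Re}(X_i\bar X_j).\tag{16}$$
Here $\gamma_{12},\gamma_{13},\gamma_{23}$ are positive multiples of
$$\binom\nu{2N},\qquad\binom\nu{N+1}\binom\nu{N-1},\qquad\binom\nu{2N-1}\binom\nu1,$$
respectively. Since $\nu\notin\mathbb N$, the numbers $\binom\nu l$ are nonzero and alternate in sign for $l>\nu$. Therefore
$$\Gamma:=\gamma_{12}\gamma_{13}\gamma_{23}<0.$$

Put $Y_1=X_1/\gamma_{23}$, $Y_2=X_2/\gamma_{13}$ and $Y_3=X_3/\gamma_{12}$. These involve disjoint sets of variables. So we can choose $\tau\in(0,\infty)^d$ such that $|Y_i|=1$ on the torus $\mathcal T=\{b:|b_j|^2=\tau_j\text{ for all }j\}$, and the three phases vary freely there. On $\mathcal T$,
$$\mathcal R=\Gamma\big(|Y_1+Y_2+Y_3|^2-3\big).$$
Thus $\mathcal R|_{\mathcal T}$ is maximal exactly when $Y_1+Y_2+Y_3=0$. At such points $Y_1\bar Y_2=e^{\pm2\pi i/3}$, so
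$$X_1\bar X_2=b_1^Nb_2^{N-1}b_3\notin\mathbb R.\tag{17}$$

**Step 4: the weights.** For small $\delta>0$, take $w_0=1$ and $w_j=\nu-2\delta\mathcal B(\tau,e_j)$. Call the quotient (11) $\mathcal J_\delta$.

By (15) and compactness, its maximizers approach the line $b=0$ as $\delta\to0$. Normalize them by $b_0=1$. By (14),
$$\mathcal J_\delta-1=\frac{2\delta\mathcal B(\tau,t)-\mathcal B(t,t)+O(T^3)}{1+O(T)}.$$
The maximum is at least $1$, so maximizers have $T=O(\delta)$. In that range,
$$\mathcal J_\delta-1=\delta^2\mathcal B(\tau,\tau)-\mathcal B(t-\delta\tau,t-\delta\tau)+O(\delta^3).$$
Comparison with $t=\delta\tau$ shows that maximizers satisfy $t/\delta\to\tau$.

A maximizer also maximizes $\Psi$ among vectors with the same moduli. By (16), every limit point of $b/\sqrt\delta$ therefore maximizes $\mathcal R$ on $\mathcal T$. Such a point has nonzero coordinates and satisfies (17). Both conditions are open and invariant under positive scaling. So they hold for all maximizers once $\delta$ is small. ∎

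## 7. Proof of Theorem C

Take $d=n+4$, and fix $N$ and $w_j$ from Proposition 5. We build a symbol with narrow wells whose ground states are modelled on the maximizers of (11).

### Step 1: the frequencies

Choose $\omega_j\in\mathbb R^n$ for $0\le j\le d$, $j\ne3,5$, with all their coordinates algebraically independent over $\mathbb Q$. Put
$$\omega_3=-N\omega_1-(N-1)\omega_2,\qquad\omega_5=(N-1)\omega_4-N\omega_1.$$
Define $k_0=\omega_0$, $k_j=\omega_0+\omega_j$ for $j\ge1$, and $\Lambda=\{\pm k_0,\dots,\pm k_d\}$. For $(r_0,r_1,r_2,r_3)=(-2N,N,N-1,1)$,
$$\sum_{j=0}^3r_j=0,\qquad\sum_{j=0}^3r_jk_j=0.\tag{18}$$

By algebraic independence, the $k_j$ span $\mathbb R^n$, have distinct lengths, and have nonzero inner products. An orthogonal map preserving $\Lambda$ must send each $k_j$ to $\pm k_j$, with a common sign. Hence
$$R\in O(n),\quad R\Lambda\subset\Lambda\quad\Longrightarrow\quad R=\pm I.\tag{19}$$

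Let $\mathbb G=\mathbb T\times\mathbb K$, with coordinates $(\zeta,z)$, and let $\iota(x)=(e^{i\omega_j\cdot x})_{j=0}^d\in\mathbb G$. Define the characters $\chi_{k_0}=\zeta$, $\chi_{k_j}=\zeta z_j$ and $\chi_{-k}=\bar\chi_k$. Then $\chi_k(\iota(x))=e^{ik\cdot x}$.

Every nontrivial character of $\mathbb G$ pulls back under $\iota$ to a nonconstant exponential. The Riemann–Lebesgue lemma and the density of trigonometric polynomials therefore give, as $\varepsilon\to0$,
$$\int_{\mathbb R^n}F(x,\iota(x/\varepsilon))\,dx\longrightarrow\int_{\mathbb R^n}\int_{\mathbb G}F\qquad\text{for }F\in L^1(\mathbb R^n;C(\mathbb G)).\tag{20}$$

Put $w_{\pm k_j}=w_j$. For $v\in\mathbb C^\Lambda$, let $\tilde v=\sum v_k\chi_k$ and $|v|_w^2=\sum w_k|v_k|^2$. Let $M$ be the maximum of $\|\tilde v\|_{L^p(\mathbb G)}^2/|v|_w^2$.

By Lemma 1, every maximizer has the form $\tilde v=2e^{i\theta}\operatorname{Re}\big(\zeta(b_0+b\cdot z)\big)$. Integrating first in $\zeta$ shows that $\|\tilde v\|_p$ is a fixed multiple of $\|b_0+b\cdot z\|_{L^p(\mathbb K)}$. So $(b_0,b)$ maximizes (11). Since $v_{k_j}=e^{i\theta}b_j$ and $\sum r_j=0$, every maximizer satisfies
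$$v_k\ne0\quad(k\in\Lambda),\qquad\prod_{j=0}^3v_{k_j}^{r_j}\notin\mathbb R.\tag{21}$$

### Step 2: the symbol

Any positive values can be prescribed at the pairs $\pm k_j$ by a polynomial $c+q(|\xi|^2)^2$, where $c>0$ is small and $q$ is real and monic of degree $d+1$. This follows by interpolation, because the $|k_j|$ are distinct. Choose $P_1,P_2$ of this form so that
$$g(\xi)=\langle\xi\rangle^{2(s-s_0)}P_1(\xi)\langle\xi\rangle^{4n(d+1)},\qquad h(\xi)=\langle\xi\rangle^{2(s-s_0)}P_2(\xi)\prod_{k\in\Lambda}|\xi-k|^{2n}$$
satisfy
$$g(k)=w_k,\qquad\lim_{\xi\to k}\frac{h(\xi)}{|\xi-k|^{2n}}=w_k\qquad(k\in\Lambda).$$
Since $2s_0=4(n+1)(d+1)$, the symbol $m=g+\varepsilon^{-2n}h$ has the form required in Theorem C. We show that it works for all small $\varepsilon>0$.

By dilation it suffices to consider $m_\varepsilon(\xi)=g(\varepsilon\xi)+\varepsilon^{-2n}h(\varepsilon\xi)$. Put $s'=\min(s,n)$, so that $p<p_*(s')$. For $k\in\Lambda$,
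$$m_\varepsilon(k/\varepsilon+\eta)\longrightarrow w_k(1+|\eta|^{2n})\quad\text{locally uniformly in }\eta.\tag{22}$$
We have $g\ge c$ and $h\ge c\min(D^{2n},D^{2s'})$, where $D=\operatorname{dist}(\xi,\Lambda)$. Hence, uniformly for $\varepsilon\le1$,
$$m_\varepsilon(\xi)\ge c\big(1+\operatorname{dist}(\xi,\Lambda/\varepsilon)\big)^{2s'}.\tag{23}$$

### Step 3: the limit of the ground states

**Lemma 6.** *Let $Q_\varepsilon$ be ground states for $m_\varepsilon$, along a sequence $\varepsilon\to0$. After translations and passage to a subsequence, there are $\phi\in H^n\setminus\{0\}$ and $v$ satisfying (21) such that, for each $k\in\Lambda$,*
$$\hat Q_\varepsilon(k/\varepsilon+\cdot)\longrightarrow v_k\hat\phi\quad\text{in }L^2_{\rm loc}\text{ and a.e.}$$

*Proof.* For $A\in H^n(\mathbb R^n;\mathbb C^\Lambda)$, put
$$\|A\|_E^2=\sum_kw_k\int(1+|\eta|^{2n})|\hat A_k|^2,\qquad\mathcal P(A)=\int_{\mathbb R^n}\int_{\mathbb G}|\tilde A|^p.$$
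Let $S^0$ be the best constant in (1) for the symbol $1+|\eta|^{2n}$. By the definition of $M$ and Lemma 1,
$$\mathcal P(A)^{2/p}\le M\big\||A|_w\big\|_p^2\le S_*\|A\|_E^2,\qquad S_*:=MS^0.\tag{24}$$
For $A\ne0$, equality holds exactly when $A=\phi v$, with $\phi$ an optimizer for $S^0$ and $v$ a maximizer for $M$.

Put $T_\varepsilon A=\sum_ke^{ik\cdot x/\varepsilon}A_k(x)$. If $\hat B\in C_c^\infty$, then $\|T_\varepsilon B\|_{m_\varepsilon}\to\|B\|_E$ by (22), and $\|T_\varepsilon B\|_p^p\to\mathcal P(B)$ by (20). By density, the best constants $S_\varepsilon$ for $m_\varepsilon$ satisfy $\liminf S_\varepsilon\ge S_*$. By (2),
$$\limsup\|Q_\varepsilon\|_{m_\varepsilon}^2\le e_*:=S_*^{-p/(p-2)}.\tag{25}$$

Partition frequency space into the Voronoi cells $V_k$ of the points $k/\varepsilon$. Any $u\in H_{m_\varepsilon}$ can be written as $u=T_\varepsilon A$, with $\hat A_k=(1_{V_k}\hat u)(k/\varepsilon+\cdot)$. By (23), $\|A\|_{H^{s'}}\le C\|u\|_{m_\varepsilon}$. So $S_\varepsilon\le C$, and (2) gives $\|Q_\varepsilon\|_p\ge c$.

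Write $Q_\varepsilon=T_\varepsilon A^\varepsilon$ in this way. Then $A^\varepsilon$ is bounded in $H^{s'}$ and does not tend to $0$ in $L^p$. Translating $Q_\varepsilon$ translates each $A_k^\varepsilon$ and multiplies it by a unimodular constant. By (NV), we may therefore assume $A^\varepsilon\to A\ne0$ weakly in $H^{s'}$ and strongly in $L^p_{\rm loc}$.

The functions $F_k^\varepsilon=m_\varepsilon(k/\varepsilon+\cdot)^{1/2}\hat A_k^\varepsilon$ satisfy $\sum_k\|F_k^\varepsilon\|_2^2=\|Q_\varepsilon\|_{m_\varepsilon}^2$. By (22), they converge weakly in $L^2$ to $(w_k(1+|\eta|^{2n}))^{1/2}\hat A_k$. So $A\in H^n$ and $\|A\|_E^2\le e_*$.

Now test the equation for $Q_\varepsilon$ with $T_\varepsilon B$, where $\hat B\in C_c^\infty$. The linear side tends to $\langle A,B\rangle_E$. On the nonlinear side, replacing $A^\varepsilon$ by $A$ costs at most
$$C\int(|A^\varepsilon|+|A|)^{p-2}|A^\varepsilon-A|\,|B|\longrightarrow0.$$
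Then (20) gives
$$\langle A,B\rangle_E=\int_{\mathbb R^n}\int_{\mathbb G}f_p(\tilde A)\overline{\tilde B}.$$
By density we may take $B=A$. This yields
$$\|A\|_E^2=\mathcal P(A)\le\big(S_*\|A\|_E^2\big)^{p/2},$$
so $\|A\|_E^2\ge e_*$.

Hence $\|A\|_E^2=e_*$ and equality holds in (24). So $A=\phi v$ with $v$ satisfying (21). By (25) the norms of $(F_k^\varepsilon)_k$ converge to the norm of the weak limit, so the convergence is strong in $L^2$. Finally, $V_k-k/\varepsilon$ contains any fixed ball for small $\varepsilon$. The lemma follows from (22), after passing to a further subsequence. ∎

### Step 4: excluding symmetries

The symbol is even, so $\bar Q$ is a multiple of $Q$ by Lemma 1. Suppose the symmetry assertion fails along a sequence $\varepsilon\to0$. Then there are ground states with
$$Q_\varepsilon(R_\varepsilon x+y_\varepsilon)=c_\varepsilon Q_\varepsilon(x),\qquad R_\varepsilon\in O(n),\quad|c_\varepsilon|=1,\quad(R_\varepsilon,y_\varepsilon)\ne(I,0).$$
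We have $R_\varepsilon\ne I$, because a nonzero $L^2$ function cannot have periodic modulus. Translating $Q_\varepsilon$ does not change $R_\varepsilon$, so we may assume the conclusion of Lemma 6. After passing to a subsequence, there are two cases.

*Case 1: $R_\varepsilon\ne-I$.* Some power of $R_\varepsilon$ has operator distance at least $1/2$ from both $I$ and $-I$. This is clear if $R_\varepsilon^2=I$. Otherwise $R_\varepsilon$ has an eigenvalue $\lambda$ with $\lambda^2\ne1$. Then $|\lambda^{2j}-1|\ge1$ for some $j$, so $|\lambda^j\pm1|\ge1/2$.

Replace the isometry by this power. We may then assume $R_\varepsilon\to R\ne\pm I$. By (19), $Rk\notin\Lambda$ for some $k\in\Lambda$. Since $|\hat Q_\varepsilon|\circ R_\varepsilon=|\hat Q_\varepsilon|$, (23) and (25) give, for each $\rho>0$,
$$\int_{B_\rho(k/\varepsilon)}|\hat Q_\varepsilon|^2=\int_{B_\rho(R_\varepsilon k/\varepsilon)}|\hat Q_\varepsilon|^2\longrightarrow0.$$
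This contradicts $v_k\hat\phi\ne0$.

*Case 2: $R_\varepsilon=-I$.* Then $\overline{Q_\varepsilon(y_\varepsilon-x)}=c'_\varepsilon Q_\varepsilon(x)$ with $|c'_\varepsilon|=1$. Equivalently,
$$\overline{\hat Q_\varepsilon(\xi)}=c'_\varepsilon e^{iy_\varepsilon\cdot\xi}\hat Q_\varepsilon(\xi)\quad\text{a.e.}$$
Choose $\eta$ with $\hat\phi(\eta)\ne0$ outside the countably many exceptional null sets. For small $\varepsilon$, the product
$$\prod_{j=0}^3\hat Q_\varepsilon(k_j/\varepsilon+\eta)^{r_j}$$
is defined, and by (18) it equals its own conjugate. It converges to $\prod_jv_{k_j}^{r_j}$, which is not real by (21). This is again a contradiction.

### Step 5: exponential decay

Fix $m$ as above and let $2s>n$. Then $Q$ is continuous and tends to $0$ at infinity. Since $P$ is positive and elliptic, $1/m$ extends holomorphically to a tube around $\mathbb R^n$, where it is $O(\langle\operatorname{Re}\xi\rangle^{-2s})$. Shifting the contour bounds the kernel of $m(D)^{-1}$ by $Ce^{-2a|x|}$ for some $a>0$. So $|Q|\le Ce^{-2a|\cdot|}*|Q|^{p-1}$.

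The weight $W_L(x)=\min(e^{a|x|},L)$ satisfies $W_L(x)\le e^{a|x-y|}W_L(y)$. Since $|Q|^{p-2}$ tends to $0$ at infinity,
$$\|W_LQ\|_\infty\le C'\big\|W_L|Q|^{p-1}\big\|_\infty\le C''+\tfrac12\|W_LQ\|_\infty,$$
with $C''$ independent of $L$. Letting $L\to\infty$ gives $|Q(x)|\le2C''e^{-a|x|}$. This completes the proof of Theorem C. ∎
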